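\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Almost-Orthogonality in \texorpdfstring{$L^p$}{Lp} Spaces:
A Short Proof of the Sharp Carlen--Frank--Lieb Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Carlen, Frank, and Lieb asked for the largest exponent $r$ in the inequality
\[
\Big\|\sum_{j=1}^{n} f_j\Big\|_p \ \le\ \big(1+(n-1)\Gamma^{r}\big)^{1/p'} \Big(\sum_{j=1}^{n} \|f_j\|_p^p\Big)^{1/p},
\]
where $\Gamma\in[0,1]$ measures the overlap of the functions. Chen, de Dios Pont, Ivanisvili, Madrid, and Wang determined it for $n=3$ and $p\ge3$ by a long root-counting argument. We give a short elementary proof of their theorem, based on Taylor's formula and convexity. The same proof determines the exponent for all $n\ge 3$ and all $p\ge2$. We also prove in a few lines, for all real $p\geq 2$, their version of Carbery's inequality with the critical power $p'$.
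\end{abstract}

\section{Introduction and the main results}

Fix a measure space $(X,\mu)$ and $2\le p<\infty$, and write $p'=p/(p-1)$. For $f_1,\dots,f_n\in L^p$, convexity gives
\[
\Big\|\sum_j f_j\Big\|_p\le n^{1/p'}\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}.
\]
Equality holds when the functions coincide, while for disjointly supported functions $n$ can be replaced by $1$. Carbery \cite{Carbery} proposed to bridge these extremes by means of the coefficients
\[
\alpha_{jk}=\left(\frac{\|f_jf_k\|_{p/2}}{\|f_j\|_p\|f_k\|_p}\right)^{1/2},
\]
taken to be $0$ when the denominator vanishes. Carlen--Frank--Lieb \cite{CFL} used instead the single number
\[
\Gamma_p(f_1,\dots,f_n)=\frac{\big\|\binom n2^{-1}\sum_{j<k}|f_jf_k|\big\|_{p/2}^{p/2}}{n^{-1}\sum_j\|f_j\|_p^p}\in[0,1],
\]
defined when the $f_j$ are not all zero, and raised the following problem.

\begin{question}\label{q}
What is the largest $r>0$ for which
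\begin{equation}\label{eq:CFL}
\Big\|\sum_{j=1}^{n} f_j\Big\|_p \le \Big(1+(n-1)\Gamma_p(f_1,\dots,f_n)^{r}\Big)^{1/p'} \Big(\sum_{j=1}^{n} \|f_j\|_p^p\Big)^{1/p}
\end{equation}
holds for all $f_1,\dots,f_n\in L^p$ on every measure space?
\end{question}

For $n=2$ the answer is $2/p$, by the work of Carlen--Frank--Ivanisvili--Lieb \cite{CFIL}; see \cite{IM,AK} for related bounds. For $n\ge3$, it was shown in \cite{CFL} that $r=\frac{2n}{2n+(p-2)(2n-1)}$ is admissible and that no admissible exponent exceeds
\[
\beta(n,p)=\frac{\ln(n-1)-\ln(n-2)}{(\frac p2-1)\ln n+\ln(n-1)-\frac p2\ln(n-2)}.
\]

Chen--de Dios Pont--Ivanisvili--Madrid--Wang \cite{CDIMW} obtained a sharp inequality for each of the two measures of overlap. The first is the case of integer $p$ of the following statement \cite[Theorem~1.1]{CDIMW}.

\begin{theorem}\label{thm:carbery}
For every real $p\ge2$ and all $f_1,\dots,f_n\in L^p$,
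\[
\Big\|\sum_j f_j\Big\|_p\le\Big(\max_j\sum_k\alpha_{jk}^{p'}\Big)^{1/p'}\Big(\sum_j\|f_j\|_p^p\Big)^{1/p}.
\]
\end{theorem}

The extension to real $p$ is due to Chen--Ivanisvili--Madrid--Wang \cite{CIMW}, who proved a stronger result in the Schatten classes by complex interpolation. They also mention a separate commutative proof which is not recorded in their paper and which we have not seen. The proof given here uses only the inequalities of H\"older and Minkowski.

The second and much harder result \cite[Theorem~1.4]{CDIMW} says that for $n=3$ and $p\ge3$ the answer to Question~\ref{q} is
\[
\beta(3,p)=\frac{2\ln2}{(p-2)\ln3+2\ln2}.
\]
Its proof passes to one variable by Lagrange multipliers, uses the two-function theorem of \cite{CFIL} on the boundary, and then follows the sign changes of a chain of derivatives. That last part requires Descartes' rule of signs and about thirty polynomial inequalities. Our main purpose is to give a simple proof of this theorem. The proof needs none of these tools, and neither of the restrictions $n=3$ and $p\ge3$.

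\begin{theorem}\label{thm:main}
For all $n\ge3$ and $p\ge2$, inequality \eqref{eq:CFL} holds with $r=\beta(n,p)$. It fails in general for every larger $r$.
\end{theorem}

\begin{remark}
As far as we know, the cases $n\ge4$, $p>2$ and $n=3$, $2<p<3$ are new. They were anticipated in \cite{CDIMW}, which reports numerical evidence for general $n$.
\end{remark}

\subsection{Structure of the paper and the idea of the proof}

Section~\ref{sec:carbery} contains the proof of Theorem~\ref{thm:carbery} and is independent of the rest. Section~\ref{sec:exponent} recalls the extremal example of \cite{CFL}. Section~\ref{sec:jensen} reduces Theorem~\ref{thm:main} to an inequality for $n$ numbers. This reduction is from \cite[Theorem~1.2]{CDIMW}, and we reprove it.

The new argument is in Section~\ref{sec:main}. We scale the numbers so that $\sum t_j^p=\sum t_j=:s$. The proof in \cite{CFL} rests on H\"older's inequality, which in this scaling reads $\sum t_j^2\le s$. We observe that this already gives the optimal exponent unless $n-1<s<n$. In that interval the $t_j$ cannot all be $0$ or $1$, so H\"older's inequality is strict, and a rough lower bound for its deficit finishes the proof. The exact joint range of two power sums of a probability vector is known in parametric form \cite{Harremoes,SI}, but we do not use it.

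\section{Proofs}

Replacing $f_j$ by $|f_j|$, we assume throughout that the functions are nonnegative and not all zero.

\subsection{The proof of Theorem~\ref{thm:carbery}}\label{sec:carbery}

Apply H\"older's inequality to the sum $\sum_j f_j^{1/2}\cdot f_j^{1/2}$. Since $p'(p-1)=p$, we get pointwise
\begin{equation}\label{eq:russo}
\Big(\sum_j f_j\Big)^p\le\Big(\sum_j f_j^{p/2}\Big)\Big(\sum_k f_k^{p'/2}\Big)^{p-1}=\sum_j\Big(\sum_k(f_jf_k)^{p'/2}\Big)^{p-1}.
\end{equation}
Put $A_{jk}=\alpha_{jk}^{p'}$, $b_j=\|f_j\|_p^{p/2}$ and $\kappa=\max_j\sum_kA_{jk}$. The $L^{p-1}$ norm of $(f_jf_k)^{p'/2}$ equals $A_{jk}(b_jb_k)^{1/(p-1)}$. Integrate \eqref{eq:russo}, and use in turn Minkowski's inequality in $L^{p-1}$, H\"older's inequality in $k$, and $2b_jb_k\le b_j^2+b_k^2$ together with $A_{jk}=A_{kj}$:
\[
\Big\|\sum_jf_j\Big\|_p^p\le\sum_j\Big(\sum_kA_{jk}(b_jb_k)^{\frac1{p-1}}\Big)^{p-1}
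\le\kappa^{p-2}\sum_{j,k}A_{jk}b_jb_k\le\kappa^{p-1}\sum_j\|f_j\|_p^p .
\]
This is the assertion of the theorem. \qed

\begin{remark}
Inequality \eqref{eq:russo} is the case of the rank-one matrix $(\sqrt{f_jf_k})_{j,k}$ in Russo's Hausdorff--Young inequality for kernels \cite{Russo}. The operator analogue of this matrix is the starting point of \cite{CIMW}.
\end{remark}

\subsection{The exponent and its optimality}\label{sec:exponent}

From now on $n\ge3$ and $\beta=\beta(n,p)$. Put $h=\frac1{n-1}\in(0,\frac12]$, and define $\gamma$ by
\begin{equation}\label{eq:gamma}
(1-h)^{\gamma-1}=\frac1{1+h}=\frac{n-1}{n},\qquad\text{equivalently}\qquad(1-h)^\gamma=\frac{n-2}{n}.
\end{equation}
Thus $\gamma=\ln\frac n{n-2}\big/\ln\frac{n-1}{n-2}$, and the definition of $\beta$ becomes
\begin{equation}\label{eq:beta}
\frac1\beta=1+\frac{p-2}{2}\,\gamma .
\end{equation}
Bernoulli's inequality gives $(1-h)^{-(1-h)}=\big(1+\frac h{1-h}\big)^{1-h}\le1+h$, and clearly $1+h<(1-h)^{-1}$. Since $1+h=(1-h)^{-(\gamma-1)}$, it follows that
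\begin{equation}\label{eq:bounds}
2-h\le\gamma<2 .
\end{equation}

Following \cite{CFL}, take $f_1=\dots=f_{n-1}=\mathbf 1_E$ and $f_n=0$, where $0<\mu(E)<\infty$. By \eqref{eq:gamma} and \eqref{eq:beta},
\[
\Gamma_p=\frac n{n-1}\Big(\frac{n-2}n\Big)^{p/2}=(1-h)\Big(\frac{n-2}n\Big)^{(p-2)/2}=(1-h)^{1/\beta}.
\]
Inequality \eqref{eq:CFL} reads $n-1\le1+(n-1)\Gamma_p^r$, that is, $1-h\le(1-h)^{r/\beta}$. This forces $r\le\beta$ and proves the second assertion of Theorem~\ref{thm:main}.

\subsection{Reduction of Theorem~\ref{thm:main} to an inequality for numbers}\label{sec:jensen}

For a nonzero vector $t\in[0,\infty)^n$ and for $u\in[0,1]$, set
\[
\Gamma(t)=\frac{n}{\sum_jt_j^p}\left(\frac{\sum_{j\ne k}t_jt_k}{n(n-1)}\right)^{p/2},
\qquad
\Phi(u)=\big(1+(n-1)u^\beta\big)^{p-1}.
\]
We have $\Gamma(t)\in[0,1]$, because $\frac1{n(n-1)}\sum_{j\ne k}t_jt_k\le\frac1n\sum_jt_j^2\le(\frac1n\sum_jt_j^p)^{2/p}$.

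\begin{lemma}[main inequality]\label{lem:main}
For every nonzero $t\in[0,\infty)^n$,
\begin{equation}\label{eq:main}
\Big(\sum_jt_j\Big)^p\le\Phi(\Gamma(t))\sum_jt_j^p .
\end{equation}
\end{lemma}

The lemma is proved in Section~\ref{sec:main}. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:bounds}, $\frac\gamma2\ge1-\frac1{2(n-1)}\ge\frac{n-1}n$. For $0<u\le1$ we have $\Phi'(u)>0$ and, by \eqref{eq:beta},
\[
\frac{u\Phi''(u)}{\Phi'(u)}=\beta-1+(p-2)\beta\,\frac{(n-1)u^\beta}{1+(n-1)u^\beta}
\le\beta\Big(1+(p-2)\frac{n-1}n\Big)-1\le0 .
\]
So $\Phi$ is concave on $[0,1]$. Write $f=(f_1,\dots,f_n)$ and $M=\sum_j\|f_j\|_p^p$. Then $d\nu=M^{-1}\sum_jf_j^p\,d\mu$ is a probability measure on $\{f\ne0\}$. Lemma~\ref{lem:main} and Jensen's inequality give
\[
\frac1M\Big\|\sum_jf_j\Big\|_p^p\le\int\Phi\big(\Gamma(f(x))\big)\,d\nu(x)
\le\Phi\Big(\int\Gamma(f(x))\,d\nu(x)\Big)=\Phi\big(\Gamma_p(f_1,\dots,f_n)\big).
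\]
This is \eqref{eq:CFL} with $r=\beta$.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to prove Lemma~\ref{lem:main}. For $p=2$ we have $\beta=1$ and \eqref{eq:main} is an identity. So let $p>2$, and put $\lambda=\frac{p-2}p\in(0,1)$. Since \eqref{eq:main} is homogeneous, we may multiply $t$ by a positive constant so that
\[
\sum_jt_j^p=\sum_jt_j=:s .
\]
Then $s^{p-1}=(\sum_jt_j)^p/\sum_jt_j^p\in[1,n^{p-1}]$, and hence $1\le s\le n$. Define
\[
y=\frac{s-1}{n-1}\in[0,1],\qquad D=\sum_jt_j(1-t_j)=s-\sum_jt_j^2 .
\]
Inequality \eqref{eq:main} now says that $s\le1+(n-1)\Gamma(t)^\beta$, or equivalently
\begin{equation}\label{eq:goal}
\Gamma(t)\ge y^{1/\beta}.
\end{equation}
This is trivial for $s=1$, so we assume $s>1$.

\medskip
\noindent\textbf{Step 1: the deficit in H\"older's inequality.} We claim that $D\ge0$, and that
\begin{equation}\label{eq:deficit}
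D\ge\frac{4\lambda}9\,(n-s)(s-n+1)\qquad\text{if }n-1\le s\le n .
\end{equation}
For $x>0$, Taylor's formula for $x^{p-1}$ at the point $1$ gives
\[
\frac{x^{p-1}-1}{p-1}+1-x=(p-2)(1-x)^2\int_0^1(1-v)\,\frac{(1-v+vx)^{p-2}}{1-v+vx}\,dv
\ \ge\ \frac{\lambda(1-x)^2}{\max(x,1)} .
\]
Here we bounded the numerator in the integral below by $(1-v)^{p-2}$, and the denominator above by $\max(x,1)$. Multiplying by $x$ yields
\[
\frac{x^p-x}{p-1}+x(1-x)\ge\lambda\min(x,1)(1-x)^2,
\]
which also holds at $x=0$. Sum this over $x=t_1,\dots,t_n$. Since $\sum_j(t_j^p-t_j)=0$, we obtain
\begin{equation}\label{eq:sum}
D\ge\lambda\sum_j\min(t_j,1)(1-t_j)^2\ge0 .
\end{equation}

Now suppose that $\delta:=n-s\in[0,1]$. We have $\sum_j(1-t_j)^2=\delta-D\le\delta$, so $\min(t_j,1)\ge m:=1-\sqrt\delta\ge0$ for every $j$. Hence \eqref{eq:sum} gives $D\ge\lambda m(\delta-D)\ge\lambda m\delta-mD$, and therefore
\[
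D\ge\frac{\lambda m\delta}{1+m}=\frac{\lambda\,\delta(1-\delta)}{(1+\sqrt\delta)(2-\sqrt\delta)}\ge\frac{4\lambda}9\,\delta(1-\delta).
\]
The last inequality holds because the two factors in the denominator have sum $3$. This proves \eqref{eq:deficit}.

\medskip
\noindent\textbf{Step 2: a comparison in one variable.} We claim that
\begin{equation}\label{eq:compare}
s(s-1)+\frac D\lambda\ \ge\ n(n-1)\,y^\gamma .
\end{equation}
Regard $y$ as a function of $s\in[1,n]$. The function $s-ny^{\gamma-1}$ is convex because $0<\gamma-1<1$. It vanishes at $s=n$ and, by \eqref{eq:gamma}, at $s=n-1$. It is therefore nonnegative on $[1,n-1]$. Multiplying by $s-1$ and using $D\ge0$, we get \eqref{eq:compare} for $s\le n-1$.

For $n-1\le s\le n$, by \eqref{eq:deficit} it suffices to show that
\[
G(s):=s(s-1)+\frac49(n-s)(s-n+1)-n(n-1)y^\gamma\ \ge\ 0 .
\]
By the previous paragraph, $G(n-1)=G(n)=0$. Moreover, \eqref{eq:bounds}, $y\le1$ and $h\le\frac12$ give
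\[
G''(s)=\frac{10}9-\gamma(\gamma-1)(1+h)\,y^{\gamma-2}\le\frac{10}9-(2-h)(1-h^2)\le\frac{10}9-\frac98<0 .
\]
So $G$ is concave, and hence nonnegative, on $[n-1,n]$. This proves \eqref{eq:compare}.

\medskip
\noindent\textbf{Step 3: conclusion.} Put $w=\frac{D}{s(s-1)}\ge0$. Then
\[
\frac{\sum_{j\ne k}t_jt_k}{n(n-1)}=\frac{s^2-\sum_jt_j^2}{n(n-1)}=\frac{s(s-1)+D}{n(n-1)}=\frac{sy}n\,(1+w).
\]
Bernoulli's inequality and \eqref{eq:compare} give
\[
\frac{sy}n\,(1+w)^{1/\lambda}\ge\frac{sy}n\Big(1+\frac w\lambda\Big)=\frac{s(s-1)+D/\lambda}{n(n-1)}\ge y^\gamma .
\]
Consequently, by \eqref{eq:beta},
\[
\Gamma(t)=\frac ns\Big(\frac{sy}n(1+w)\Big)^{p/2}
=y\,\Big(\frac{sy}n\,(1+w)^{1/\lambda}\Big)^{(p-2)/2}
\ge y^{1+\gamma(p-2)/2}=y^{1/\beta}.
\]
This is \eqref{eq:goal}. Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:main}, is proved. \qed

\end{document}
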